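# Cyclotomic elements in $K_2(F(x))$ without a bound on the number of generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Sun counted the cyclotomic elements in a subgroup of $K_2(F(x))$ generated by $n$ symbols $\{u,\Phi_l(u)\}$ with $\deg u=1$. They assumed $n\le (l-3)/2$ and asked how to remove this assumption. We remove it over every finitely generated field of characteristic $0$ for all but finitely many primes $l$, and over $\mathbb Q$ for all $l>512$. In these cases we determine the cyclotomic elements of the group generated by all such symbols. We also show that the assumption cannot be dropped for $l=5$, nor for any $l$ in positive characteristic.

## 1. Introduction

Throughout, $l\ge5$ is a prime, $s=l-1$, and $F$ is a field over which the cyclotomic polynomial $\Phi_l$ is irreducible. Let $S\subset\bar F$ be the set of roots of $\Phi_l$.

The *cyclotomic elements* of $K_2(F(x))$, introduced by Browkin [2], are the symbols
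$$c(h)=\{h,\Phi_l(h)\},\qquad h\in F(x)^*.$$
A subgroup is *cyclotomic* if all its elements are cyclotomic.

We identify $\mathrm{PGL}_2(F)$ with the rational functions of degree one. The notation $u^N$ means a power, not an iterate. Two such functions $u,u'$ are *essentially distinct* if $u'$ is neither $\omega u$ nor $\omega/u$ for any root of unity $\omega\in F$.

### Previous results

**Theorem (Xu–Sun [7, Theorem 1.1]).** *Let $u_1,\dots,u_n\in \mathrm{PGL}_2(F)$ be pairwise essentially distinct, with $n\le (l-3)/2$. Then every cyclotomic element of $H=\langle c(u_1),\dots,c(u_n)\rangle$ is a power of a single generator. In characteristic $0$, the group $H$ has exactly $2n$ nontrivial cyclotomic elements and no nontrivial cyclotomic subgroup.*

They also give the corresponding counts in characteristic $p$. For $n>(l-3)/2$ they treat only certain families with $n\le3$ and $l\le7$ [7, Theorems 6.1, 6.3, 8.1]. They suggest that the bound on $n$ is removable and ask how to remove it [7, Question 8.2]. I know of no later improvement.

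### New results

**Theorem A.** *Let $F$ have characteristic $0$. Let $k\subseteq F$ be a subfield that embeds in a finite extension $L$ of $\mathbb Q_p$ with ramification index $e$ and residue field $\mathbb F_q$. Assume*
$$l>8e^2q^6 .$$
*Let $\Lambda\subset K_2(F(x))$ be the group generated by all $c(u)$ with $u\in\mathrm{PGL}_2(k)$.*

1. *The nontrivial cyclotomic elements of $\Lambda$ are exactly the elements*
$$c(u^N)=\prod_{\omega^N=1}c(\omega u)^N,\qquad u\in \mathrm{PGL}_2(k),\quad N\geq 1,\quad \mu_N\subset k. \tag{1}$$
2. *$\Lambda$ contains no nontrivial cyclotomic subgroup.*
3. *For **every** $n$ and all pairwise essentially distinct $u_1,\dots,u_n\in\mathrm{PGL}_2(k)$, the group $\langle c(u_1),\dots,c(u_n)\rangle$ contains exactly $2n$ nontrivial cyclotomic elements, namely the $c(u_i)^{\pm1}$.*

**Corollary B.** *Let $F$ have finite degree $\nu$ over a rational function field $\mathbb Q(t_1,\dots,t_r)$, where $r\ge0$. If $l>2^{6\nu+3}$, the Xu–Sun theorem holds for all $n$. In particular, over $\mathbb Q$ it holds for all $n$ and all primes $l>512$.*

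Indeed, $\mathbb Q(t_1,\dots,t_r)$ embeds in $\mathbb Q_2$. Hence $k=F$ embeds in an extension of $\mathbb Q_2$ of degree at most $\nu$, for which $e^2q^6\le 64^\nu$. For such $F$, the standing irreducibility assumption holds whenever $l$ is unramified in the number field $F\cap\bar{\mathbb Q}$. So for each finitely generated field of characteristic $0$, only finitely many $l$ are excluded.

Some restriction on $l$ and on the characteristic is necessary.

**Theorem C.** *The conclusion of the Xu–Sun theorem fails in the following cases.*

1. *For $l=5$ and $n=2$, over every admissible $F$ (including $\mathbb Q$), because*
$$c\Big(-\frac{x^2+x+1}{x^2+x}\Big)=c(x)^2\,c(-1-x)^2 .$$
2. *For every $l\ge5$ and every prime $p$ such that $\Phi_l$ is irreducible over $\mathbb F_p$. There are a finite field $F\supset\mathbb F_p$ over which $\Phi_l$ is irreducible, and a nonzero additive subgroup $E\subset F$, such that $\prod_{b\in E}c(x-b)$ is cyclotomic.*

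The pair in part 1 corresponds to a case excluded by hypothesis in [7, Theorem 8.1]. A polynomial identity for $l=5$, $p=2$ related to it appears in [7, Remark 6.2].

I do not settle the primes $7\le l\le 8e^2q^6$ in characteristic $0$, nor whether the threshold can be made independent of $k$.

Theorem A follows from the next estimate. It replaces the trivial bound $(l-1)d$ by a bound independent of $l$.

**Theorem D.** *Under the hypotheses of Theorem A, let $h\in F(x)$ have degree $d\ge1$, and put*
$$X=\{P\in \mathrm{PGL}_2(k)\cdot S:\ h(P)\in S\}.$$
*Then $|X|\le \frac{15}{2}e^2q^6\,d$, unless $h=u^N$ with $u\in\mathrm{PGL}_2(k)$ and $1\le N<s/2$.*

The degree comparison used in [7] works only when $d$ is small compared with $l$. We apply it instead to the reductions of $h$ at the vertices of the Bruhat–Tits tree of $L$. If $X$ is large, many of these reductions are monomials (§4). A count of zeros of $(h/h')'''$, and of zeros and poles of $h$, shows that there are only $O(d/l)$ such vertices (§5).

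## 2. Tame symbols

The first lemma is the degree comparison from the proof of [7, Theorem 5.2].

**Lemma 1.** *Let $\varphi\in F(x)$ map some element of $S$ into $S$. After replacing $\varphi(x)$ by $\varphi(1/x)$ if necessary, there is an integer $1\le a\le s/2$ such that $\varphi(\zeta)=\zeta^a$ for all $\zeta\in S$. If moreover $\deg\varphi<s/2$, then $\varphi=x^a$.*

*Proof.* The Galois group of $F(S)/F$ is transitive on $S$, which gives the first claim. If $\deg\varphi<s/2$, then $\varphi-x^a$ has degree less than $s$ and has $s$ zeros. ∎

For $u\in\mathrm{PGL}_2(F)$, put $S_u=\{P:u(P)\in S\}$. By Lemma 1, the sets $S_u$ and $S_{u'}$ are disjoint unless $u'\in\{u,1/u\}$, in which case they are equal.

Let $h$ be nonconstant. The Steinberg relations give $c(h)^l=1$ and $c(1/h)=c(h)^{-1}$. The tame symbol at $P\in\bar F$ is
$$\partial_P\,c(h)=\begin{cases}h(P)^{\operatorname{mult}_P h}&\text{if }h(P)\in S,\\ 1&\text{otherwise,}\end{cases}\tag{2}$$
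as in [7, Lemma 3.1]. At a zero of $h$ this follows from $\Phi_l(0)=1$, and at a pole from $c(1/h)=c(h)^{-1}$.

Consequently the elements $c(u)$, with one $u$ chosen from each pair $\{u,1/u\}$, are linearly independent over $\mathbb F_l$.

### Proof of Theorem A from Theorem D

Suppose $\mu_N\subset k$. Then $l\nmid N$, so $\Phi_l(u^N)=\prod_{\omega^N=1}\Phi_l(\omega u)$. Since $u^N=(\omega u)^N$, identity (1) follows. In the basis just described, this element has exactly $N$ nonzero coordinates, each equal to $\pm N$.

Conversely, suppose $1\ne c(h)\in\Lambda$. Some tame symbol of $c(h)$ is nontrivial, so $d=\deg h\ge1$. By (2), every point of $h^{-1}(S)$ at which $h$ is unramified belongs to $X$. By Riemann–Hurwitz, the ramified points of $h$ have total multiplicity at most $2(2d-2)$. Hence
$$|X|>(s-4)d>\tfrac{15}{2}e^2q^6d .$$
Theorem D gives $h=u^N$ with $1\le N<s/2$. After a change of variable over $k$, we may take $u=x$.

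Let $\omega\in\mu_N$ and $\zeta\in S$. Then $\omega\zeta$ is an unramified point of $h^{-1}(S)$. So $\omega\zeta=m(\zeta')$ for some $m\in\mathrm{PGL}_2(k)$ and $\zeta'\in S$. Lemma 1, applied to $m^N$, gives $m=\omega'x^{\pm1}$ with $\omega'\in\mu_N\cap k$. As $l\nmid N$, we get $\omega=\omega'\in k$. This proves part 1.

If $c(u^N)^2$ were another element of the form (1), comparing coordinates would give $2N\equiv\pm N\pmod l$. This is impossible, which proves part 2.

Finally, suppose (1) lies in the group of part 3. Then each $\omega u$ is some $u_i$ or $1/u_i$. Essential distinctness forces $N=1$, which proves part 3. ∎

### Proof of Theorem C

We use three standard facts; see [5, §§1–2].

- An element of $K_2(F(x))$ with trivial tame symbols lies in $K_2(F)$.
- $K_2$ of a finite field is trivial.
- There is a retraction $K_2(F(x))\to K_2(F)$ sending $\{x^ia,x^jb\}$ to $\{a(0),b(0)\}$ whenever $a,b$ are units at $0$.

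*Part 1.* It suffices to work over the prime field. Let $h=-(x^2+x+1)/(x^2+x)$. Then $h(-1-x)=h(x)$, and
$$h(\zeta)=\frac{\zeta^3+\zeta^4}{\zeta+\zeta^2}=\zeta^2\qquad(\zeta\in S).$$
So the fibre over $\zeta^2$ consists of the two simple points $\zeta$ and $-1-\zeta$. By (2), the two sides of the claimed identity have the same tame symbols. The retraction kills $c(x)$, $c(-1-x)$ and $c(1/h)$, because $\Phi_5(0)=\Phi_5(-1)=1$. The identity follows.

*Part 2.* For each prime $r\nmid ps$, the polynomial $\Phi_r(T)$ is a unit of the finite ring $\mathbb F_p[T]/(T^s-1)$. Let $M$ be the order of the unit group. Choose distinct such primes $r_1,\dots,r_M$ that give the same unit, and put
$$\nu=r_1\cdots r_M,\qquad Q=\prod_i\Phi_{r_i}=\sum_j Q_jT^j .$$
Then $Q\equiv1\pmod{T^s-1}$, $Q(0)=1$, and $Q$ divides $T^\nu-1$.

Let $F=\mathbb F_{p^\nu}$. Since $\gcd(\nu,s)=1$, the polynomial $\Phi_l$ is irreducible over $F$. The additive polynomial $h=\sum_j Q_jx^{p^j}$ is separable, and its kernel $E\neq0$ lies in $F$. It acts as the identity on $\mathbb F_{p^s}\supset S$. Thus $h^{-1}(\zeta)=\zeta+E$ for every $\zeta\in S$. By (2),
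$$c(h)=\prod_{b\in E}c(x-b).$$

In both parts the generators are pairwise essentially distinct. By linear independence, the element exhibited is not a power of a single generator. ∎

## 3. Non-archimedean preliminaries

The rest of the paper proves Theorem D. Since $X$ is finite, we may replace $k$ and $F$ by finitely generated subfields. We then extend $k\hookrightarrow L$ to an embedding $\bar F\hookrightarrow\mathbb C_p$.

Let $O$ be the ring of integers of $L$ and $\pi$ a uniformizer. As $l>q^2$, the elements of $S$ have distinct reductions, each of degree at least $3$ over $\mathbb F_q$.

For polynomials $a,b$, write $[a,b]=a'b-ab'$. Write $h=f/g$ in lowest terms and put $W=[f,g]$. Then $W\ne0$ and $\deg W\le2d-2$. Let $R(D)$ denote the number of zeros of $W$ in a set $D$. Zeros and poles are always counted with multiplicity.

### 3.1. The Berkovich line

We use the Berkovich projective line over $\mathbb C_p$. It is uniquely path-connected, and rational functions act on it continuously. We identify a closed disc with radius in $|\mathbb C_p^*|$ with its point $\xi$ of type II. Inclusions between such points refer to the discs. Let $G$ be the unit disc.

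The *directions* at $\xi$ are the components of the complement of the point $\xi$. They are the open residue discs of $\xi$ and the exterior. An affine coordinate taking $\xi$ to $G$ labels them by $\mathbb P^1(\bar{\mathbb F}_p)$. A rational function $y$ has a Gauss norm $|y|_\xi$ and, in this coordinate, a reduction $\bar y_\xi\in\bar{\mathbb F}_p(x)\cup\{\infty\}$.

We need the following standard facts; see [1, Chapters 2 and 9].

**(F1)** We have $h(\xi)=G$ if and only if $\xi$ has type II and $\bar h_\xi$ is nonconstant. Put $\delta(\xi)=\deg\bar h_\xi$ in this case, and $\delta(\xi)=0$ otherwise. Then $\sum_\xi\delta(\xi)=d$.

**(F2)** If $\delta(\xi)>0$ and a direction $D$ at $\xi$ contains no preimage of $G$, then $h(D)$ lies in the direction $\bar h_\xi(D)$ at $G$.

**(F3)** If $|y|_\xi=1$, the order of $\bar y_\xi$ at a direction equals the number of zeros minus the number of poles of $y$ in that direction.

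For a set $D$ we write $\delta(D)=\sum_{\xi\in D}\delta(\xi)$.

### 3.2. A Rolle lemma

The next lemma is a counting variant of the $p$-adic Rolle theorems of Robert [6] and Faber [4]. The function $\lambda$ in its proof is essentially the different function of [3].

**Lemma 2.** *Let $a,b\in\mathbb C_p[x]$ be linearly independent, and let $Z\ge1$ and $\varepsilon>0$ be real. Suppose $a$ has at least $Z$ zeros in $|x-x_0|\le r$. Then the number $R$ of zeros of $[a,b]$ in $|x-x_0|<r|\pi|^{-\varepsilon}$ satisfies*
$$R\ge Z-1-\frac e\varepsilon\log_2(2Z).$$
*In particular, if $\varepsilon=1$, then $Z\le 2R+4e^2$.*

*Proof.* Take $x_0=0$. We may assume that $T:=Z-1-R$ is positive. Let $\|\cdot\|_t$ be the Gauss norm of radius $t$, and let $a_i,b_i$ be the coefficients of $a,b$. For $0\le\rho\le\varepsilon$ put
$$t=r|\pi|^{-\rho},\qquad M(t)=\max_{i<j}|a_ib_j-a_jb_i|\,t^{i+j},\qquad \lambda(\rho)=\log_{1/|\pi|}\frac{M(t)}{t\,\|[a,b]\|_t}.$$
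The function $\lambda$ is continuous and piecewise linear. It is nonnegative because
$$[a,b]=\sum_{i<j}(i-j)(a_ib_j-a_jb_i)x^{i+j-1}.$$

Fix $0<\rho<\varepsilon$ with $t\notin|\mathbb C_p^*|$; this excludes only countably many $\rho$. At radius $t$, each nonzero polynomial has a unique dominant monomial, whose exponent is the number of its zeros in $|x|<t$. Let $i\ge Z$ be the dominant exponent of $a$.

Subtracting a multiple of $a$ from $b$ changes neither $M$ nor $[a,b]$. So we may assume that the dominant exponent $j$ of $b$ differs from $i$. Then $M=\|a\|\,\|b\|$ at radii near $t$, and therefore
$$\lambda'(\rho)\ge i+j-1-R\ge (i+j)\,T/Z .$$
The last inequality holds because $i+j\ge Z\ge T$.

The Laurent expansion of $[a,b]/(ab)=a'/a-b'/b$ at radius $t$ has coefficient $i-j$ at $x^{-1}$. Hence $\lambda(\rho)\le e\,v_p(i-j)$, which gives $i+j\ge2^{\lceil\lambda(\rho)/e\rceil}$. Thus
$$\lambda'\ge \frac TZ\max\big(Z,2^{\lceil\lambda/e\rceil}\big).$$
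Integrating,
$$\varepsilon\le\frac ZT\int_0^\infty\frac{d\lambda}{\max(Z,2^{\lceil\lambda/e\rceil})}
=\frac eT\sum_{n\ge1}\min(1,Z2^{-n})\le\frac eT\log_2(2Z).$$
For the last step, write $Z=2^m\theta$ with $1\le\theta<2$. The sum equals $m+\theta$, and $\theta\le1+\log_2\theta$. This proves the first assertion.

The function $Z/2+2e^2-1-e\log_2(2Z)$ is increasing for $Z\ge4e^2$ and nonnegative at $Z=4e^2$. This gives the second assertion. ∎

### 3.3. The orbit of $S$

A *vertex* is a closed disc with a centre in $L$ and radius in $|\pi|^{\mathbb Z}$. The vertices form the $\mathrm{PGL}_2(L)$-orbit of $G$, and the stabilizer of $G$ is $\mathrm{PGL}_2(O)$.

An *irrational disc* of a vertex is one of its residue discs that does not meet $L$. Irrational discs are maximal among open discs in $\mathbb C_p\setminus L$. So the irrational discs of all the vertices are pairwise disjoint, and they contain no vertex.

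Let $\Omega=\mathrm{PGL}_2(L)\cdot S$. For $m\in\mathrm{PGL}_2(L)$, the $s$ points of $m(S)$ lie in distinct irrational discs of the vertex $m(G)$. Hence each point $P=m(\zeta)$ of $\Omega$ determines a unique vertex $v(P)=m(G)$. Put
$$A=\frac{q^3-q}{2},\qquad B=Aq^3 .$$

**Lemma 3.** *Let $v$ be a vertex of radius $r$, and let $D$ be an irrational disc of $v$.*

1. *$\Omega$ meets at most $As$ irrational discs of $v$.*
2. *$\Omega\cap D$ lies in a closed disc of radius $|\pi|r$.*
3. *If $\xi$ is a point of type II in $D$, then $\Omega$ meets at most $B$ residue discs of $\xi$.*

*Proof.* Part 2 holds because $\Omega\subset L(S)$ and $L(S)/L$ is unramified.

For the rest we may assume $v=G$. Let $\Gamma_j\subset\mathrm{PGL}_2(O)$ be the kernel of reduction modulo $\pi^j$. The involution $1/x$ preserves $S$. Let $\gamma_1,\dots,\gamma_A\in\mathrm{PGL}_2(O)$ represent the cosets $\mathrm{PGL}_2(\mathbb F_q)/\langle 1/x\rangle$.

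The points $P\in\Omega$ with $v(P)=G$ make up the orbits $\Gamma_1\gamma_i(\zeta)$, for $1\le i\le A$ and $\zeta\in S$. Each orbit lies in one residue disc, which proves part 1. For fixed $i$ these residue discs are distinct, so $D$ contains at most $A$ of the orbits.

Suppose one such orbit has a point $P$ in the disc $\xi$. For $j\ge1$, an element $\gamma\in\Gamma_j\setminus\Gamma_{j+1}$ has a matrix $1+\pi^j(t_{ab})$ with $(t_{ab})$ nonscalar modulo $\pi$. Then
$$|\gamma(P)-P|=|\pi|^j\,\big|t_{12}+(t_{11}-t_{22})P-t_{21}P^2\big|=|\pi|^j,$$
because $\bar P$ has degree at least $3$ over $\mathbb F_q$.

Let $j\geq1$ be least such that $|\pi|^j$ is at most the radius of $\xi$. The orbit meets the disc $\xi$ in $\Gamma_jP$. So it meets at most $[\Gamma_j:\Gamma_{j+1}]=q^3$ residue discs of $\xi$. This proves part 3. ∎

## 4. Bounding $X$ by the number of regular vertices

By Lemma 1, $X$ is a disjoint union of sets $m(S)$ with $m\in\mathrm{PGL}_2(k)$, and $h$ maps each of them bijectively onto $S$.

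Define the weight of a vertex $v$ by
$$w(v)=\delta(v)+\sum_{D\text{ irrational disc of }v}\delta(D).$$
By (F1), $\sum_vw(v)\le d$.

Call $v$ *marked* if $\delta(v)>0$ and $v=v(P)$ for some $P\in X$. Call it *regular* if it is marked and $w(v)<s/2$. Let $\mathcal V$ be the finite set of regular vertices. At most $2d/s$ marked vertices are not regular.

**Lemma 4.** *Let $v\in\mathcal V$ and $N=\delta(v)$. There is $u\in\mathrm{PGL}_2(k)$ such that*
$$u(v)=G,\qquad |h/u^N-1|_v<1,\qquad h=u^N\text{ on }S_u .$$
*Moreover, $X$ meets at most $(q-1)s$ irrational discs of $v$.*

*Proof.* Choose $m\in\mathrm{PGL}_2(k)$ with $m(S)\subset X$ and $m(G)=v$. By Lemma 1 we may normalize $m$ so that $h(m(\zeta))=\zeta^a$ on $S$, with $1\le a\le s/2$. Let $\varphi$ be the reduction of $h\circ m$ at $G$. It has degree $N$.

Of the $s$ irrational discs that meet $m(S)$, at most $w(v)-N$ contain a preimage of $G$. By (F2), the number of $\zeta\in S$ with $\varphi(\bar\zeta)=\bar\zeta^a$ is therefore at least
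$$s-w(v)+N>a+N .$$
So $\varphi=x^a$ and $a=N$. Take $u$ to be the compositional inverse of $m$.

Any other normalized choice has the form $m\circ\gamma$ with $\gamma\in\mathrm{PGL}_2(O)$. The same argument gives $\bar\gamma(x)^N=x^N$, so $\bar\gamma(x)=\omega x$ with $\omega\in\mathbb F_q^*$. This leaves at most $(q-1)s$ directions. ∎

**Proposition 5.** *We have*
$$|X|\le(B+6+8e^2A)\,d+4e^2(q-1)\,s|\mathcal V| .$$

*Proof.* For $\zeta\in S$, let $Y_\zeta$ be the direction at $G$ containing $\zeta$. Discard the points $P\in X$ for which $h(v(P))\in Y_{h(P)}$. This removes at most one point from each set $m(S)$, so at most $|X|/s\le d$ points in all. Let $X'$ be the remaining set.

Fix an irrational disc $D$ of a vertex $v$. For $P\in X'\cap D$, consider the component $U$ of $h^{-1}(Y_{h(P)})$ containing $P$. Since $v\notin U$, we have $U\subset D$. Its boundary satisfies
$$\partial U\subset h^{-1}(G)\cap(D\cup\{v\}).$$
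Distinct components are disjoint. If two of them share a boundary point $\xi$, they lie in different directions at $\xi$, since each contains an initial segment of its direction.

*Components with $v\notin\partial U$.* Let $\zeta=h(P)$. The function $h-\zeta$ has no pole in $U$. The complement of $U$ is the disjoint union, over $\xi\in\partial U$, of the complements of the directions containing $U$. By (F3), the number of zeros of $h-\zeta$ in $U$ is therefore the sum of the orders of $\bar h_\xi-\bar\zeta$ at these directions. Hence
$$|X'\cap U|\le\sum_{\xi\in\partial U}\delta(\xi).$$
By Lemma 3(3), each $\xi\in D$ lies on the boundary of at most $B+1$ of our components; the extra one accounts for the exterior direction. So together these components contain at most $(B+1)\delta(D)$ points of $X'$.

*Components with $v\in\partial U$.* There is at most one, and it exists only if $v$ is marked. Its points of $X'$ are zeros of a single polynomial $f-\zeta g$. Apply Lemma 2 to $(f-\zeta g,\,g)$ with $\varepsilon=1$, using Lemma 3(2). The number of these points is at most $2R(D)+4e^2$.

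By Lemmas 3(1) and 4, the number of irrational discs of marked vertices that meet $X$ is at most
$$As\cdot\frac{2d}{s}+(q-1)s|\mathcal V| .$$
Now sum over $D$, using $\sum_D\delta(D)\le d$ and $\sum_DR(D)\le2d$. This gives
$$|X|\le d+(B+1)d+4d+4e^2\big(2Ad+(q-1)s|\mathcal V|\big).\qquad ∎$$

## 5. There are few regular vertices

**Proposition 6.** *Suppose $h$ is not of the form $u^N$ with $u\in\mathrm{PGL}_2(k)$ and $1\le N<s/2$. Then $s|\mathcal V|\le104\,d$.*

*Proof.* We may assume $\mathcal V\neq\emptyset$. Inclusion of discs makes $\mathcal V$ a finite forest. Let $\mathcal V_0$ be its set of minimal discs. We first bound $|\mathcal V_0|$, and then the lengths of the unbranched chains.

**Step 1: a nonzero auxiliary polynomial.** Put
$$V=h/h'=fg/W,\qquad \Theta=W^4V''' .$$
Then $\Theta$ is a polynomial of degree at most $8d$. We claim that $\Theta\ne0$.

Otherwise $V$ is a polynomial of degree at most $2$, and $dh/h=dx/V$ has no zero on $\mathbb P^1$. So this form has exactly two poles, and $h$ is a power of a Möbius function over $\mathbb C_p$. Then $G$ has a single preimage under $h$. Thus $d=\delta(v)<s/2$ for $v\in\mathcal V$. Lemma 1, applied to $h\circ m$ with $m(S)\subset X$, now shows that $h$ has the excluded form. This proves the claim.

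**Step 2: minimal vertices.** For a vertex $v$ of radius $r$, let $v^+$ be the concentric open disc of radius $r/|\pi|$. Since $v^+\cap L=v\cap L$, the discs $v^+$ for $v\in\mathcal V_0$ are pairwise disjoint.

Fix $v\in\mathcal V_0$, and take $N$ and $u$ from Lemma 4. Write $u=\alpha/\beta$ with polynomials $\alpha,\beta$ of degree at most one. Then $\Delta=[\alpha,\beta]$ is a nonzero constant. Define
$$y=\alpha\beta-N\Delta V,\qquad a_0=f\beta^N-g\alpha^N,\qquad a_j=W^jy^{(j-1)}\quad(1\le j\le4).$$
The $a_j$ are polynomials, and direct differentiation gives
$$[a_0,g\alpha^N]=(\alpha\beta)^{N-1}a_1,\qquad [a_j,W^j]=W^{j-1}a_{j+1}\quad(1\le j\le3),\qquad a_4=-N\Delta\,\Theta .$$
Since $\Theta\neq0$, all four brackets are nonzero. So each of the four pairs is linearly independent.

The polynomial $a_0$ vanishes at the $s$ points of $S_u$, which lie in the disc $v$. Apply Lemma 2 to the four pairs in turn, each time with $\varepsilon=1/4$ and with $Z\le s$. Each application loses at most
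$$\kappa=1+4e\log_2(2s)$$
zeros. Removing the factors $(\alpha\beta)^{N-1}$, $W$ and $W^2$ loses at most $2N+3R(v^+)$ more. Hence $\Theta$ has at least
$$s-4\kappa-2\delta(v)-3R(v^+)$$
zeros in $v^+$. Summing over $\mathcal V_0$ gives
$$(s-4\kappa)|\mathcal V_0|\le 8d+2d+6d=16d .$$

We have $s\ge512e^2$, and $\kappa/s$ decreases with $s$. At $s=512e^2$, the inequality $\log_2e\le e-1$ gives
$$4\kappa=4+16e(10+2\log_2e)\le164e^2<s/3 .$$
Therefore
$$s|\mathcal V_0|\le24d. \tag{3}$$

**Step 3: unbranched chains.** Partition $\mathcal V$ into maximal chains $v_1\subset\dots\subset v_t$ in which $v_i$ is the only child of $v_{i+1}$. The bottom vertex $v_1$ has either no child or at least two children. So there are at most $2|\mathcal V_0|$ chains.

The regions $v_t\setminus v_1$ of different chains are disjoint. Indeed, a member of $\mathcal V$ that is contained in $v_t$ but is not in the chain is contained in $v_1$.

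Fix a chain and a point $x_0\in v_1\cap L$. Let $r_i$ be the radius of $v_i$. For $1<i<t$, let $n_i$ be the total number of zeros and poles of $h$ in the annulus
$$r_{i-1}<|x-x_0|<r_{i+1}.$$
We claim that
$$s\le n_i+\delta(v_{i-1})+2\delta(v_i)+\delta(v_{i+1}). \tag{4}$$

Take $u$ and $N=\delta(v_i)$ from Lemma 4, and put $z=h/u^N$. Then $z\neq1$ and $|z-1|_{v_i}<1$. The points of $S_u$ lie in irrational discs of $v_i$, and $x_0\in L$. Thus $z-1$ has at least $s$ zeros on the circle $|x-x_0|=r_i$.

At $v_{i\pm1}$ the reduction of $h$ is nonconstant, whereas that of $u$ is constant (possibly $\infty$). Hence $|z-1|_{v_{i\pm1}}\ge1$.

Consider Gauss norms centred at $x_0$. Let $r_-\in[r_{i-1},r_i)$ and $r_+\in(r_i,r_{i+1}]$ be the radii nearest to $r_i$ at which $\|z-1\|=1$. View $\log\|z-1\|$ as a function of the logarithm of the radius. It has an integer slope $-M_-<0$ just above $r_-$, and an integer slope $M_+>0$ just below $r_+$. In particular $r_\pm\in|\mathbb C_p^*|$. The change of slope counts zeros minus poles of $z-1$, so
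$$s\le M_-+M_++\#\{\text{poles of }z\text{ in }r_-<|x-x_0|<r_+\}. \tag{5}$$

By continuity, $\|z\|=1$ at radius $r_+$. Let $\bar z$ be the reduction there, in a coordinate centred at $x_0$. By (F3), $\bar z-1$ vanishes to order $M_+$ at $0$. Thus $M_+\le\deg\bar z$. There are two cases.

- If $r_+=r_{i+1}$, then $\bar z$ is a constant multiple of $\bar h_{v_{i+1}}$. Hence $M_+\le\delta(v_{i+1})$.
- If $r_+<r_{i+1}$, note that $\bar z(0)=1$ and that $\infty$ is not both a zero and a pole of $\bar z$. So either all zeros or all poles of $\bar z$ lie in $\bar{\mathbb F}_p^*$. By (F3), $M_+$ is at most the number of zeros and poles of $z$ on the circle $|x-x_0|=r_+$.

The same argument, with $0$ and $\infty$ exchanged, bounds $M_-$. The function $z$ has at most $n_i+2N$ zeros and poles in $r_{i-1}<|x-x_0|<r_{i+1}$. So (5) gives (4).

Now sum (4) over the interior vertices of all chains. There are at least $|\mathcal V|-4|\mathcal V_0|$ of them. Each of the $2d$ zeros and poles of $h$ lies in at most two of the annuli, and $\sum_v\delta(v)\le d$. Therefore
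$$s\big(|\mathcal V|-4|\mathcal V_0|\big)\le 4d+4d .$$
Together with (3), this gives $s|\mathcal V|\le104d$. ∎

### Proof of Theorem D

Suppose $h$ is not of the excluded form. Propositions 5 and 6 give
$$|X|/d\le B+6+8e^2A+416e^2(q-1).$$
For $q\ge2$ we have
$$B\le \frac{q^6}{2},\qquad A\le \frac{3q^6}{64},\qquad 1\le q-1\le \frac{q^6}{64}.$$
Hence
$$|X|/d\le\frac{32+6+24+416}{64}\,e^2q^6<\frac{15}{2}e^2q^6 .$$
This proves Theorem D, and with it Theorem A and Corollary B. ∎
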